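\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\af}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\ee}{\mathbf e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The exponent of convergence]{The optimal exponent of convergence of the Lax Oleinik semigroup for time periodic Lagrangians}
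\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best exponent in the convergence to periodic states of the solutions of a time periodic Hamilton-Jacobi equation on a closed manifold. If the Aubry set consists of finitely many periodic orbits, convergence is exponential exactly when they are hyperbolic. Every exponent below $1/\tau$ then works, uniformly in the solution, where $\tau$ is the largest sum of reciprocal Lyapunov exponents along a minimizing chain. This bound is exact under a nondegeneracy condition. On the circle we compute the best exponent for every Lagrangian, with no assumption on the Aubry set.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected manifold of dimension $d$ and $L:TM\times\R\to\R$ is a $C^2$ function satisfying Mather's conditions \cite{M}:
\begin{enumerate}
\item {\em Convexity}. $L_{vv}$ is positive definite.
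\item {\em Superlinearity}. $L(x,v,t)/|v|\to\infty$ uniformly as $|v|\to\infty$.
\item {\em Periodicity}. $L$ has period $1$ in $t$.
\item {\em Completeness}. The Euler Lagrange orbits exist for all time.
\end{enumerate}
We add a constant to $L$ so that its critical value is zero, denote by $H$ its Hamiltonian, and consider the continuous viscosity solutions of
\begin{equation}\label{hj}
u_t+H(x,d_xu,t)=0.
\end{equation}
The {\em exponent of convergence} $\mu(L)$ is the supremum of the $\mu\ge0$ with the following property: for every solution $v:M\times[s,\infty[\to\R$ there is a solution $u$, periodic in time with integer period, such that $\|v(\cdot,t)-u(\cdot,t)\|_\infty=O(e^{-\mu t})$. S\'anchez-Morgado \cite{SM} proved that $\mu(L)>0$ when $M$ is a torus and the Aubry set is a finite union of hyperbolic periodic orbits. Our aim is to find $\mu(L)$.

Suppose the Aubry set is a finite union of periodic orbits $\Gamma_i$. Let $N_i$ be their periods and $N$ the least common multiple. Let $\lam_i$ be the smallest nonnegative Lyapunov exponent of $\Gamma_i$ in $TM$, so that $\Gamma_i$ is hyperbolic if and only if $\lam_i>0$. Let $P\subset M$ be the set of the $\sum N_i$ positions of these orbits at integer times. Over each $p\in P$ the Aubry set has a fixed point $\tp$ of the time $N$ map $f$, and we put $\lam(p)=\lam_i$ if $p$ comes from $\Gamma_i$. For $p,q\in P$ let $h(p,q)$ be the infimum of the actions of the curves $[0,nN]\to M$, $n\ge1$, from $p$ to $q$.

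Assume now that the orbits are hyperbolic. A {\em chain} is a sequence $q_1,\dots,q_l$ of $l\ge1$ distinct points of $P$ with
\[h(q_1,q_l)=\sum_{r=1}^{l-1}h(q_r,q_{r+1}).\]
Its {\em weight} is $\sum_{r=1}^l1/\lam(q_r)$. A {\em connection} from $p$ to $q\ne p$ is a minimizing orbit that is heteroclinic under $f$ from $\tp$ to $\tq$. A {\em route} is a chain together with a connection from each of its points to the next. A chain is {\em nondegenerate} if $l=1$, or if the following hold.
\begin{itemize}
\item[(a)] For each $r$, $e^{N\lam(q_r)}$ is a simple eigenvalue of $Df(\tq_r)$, and no other eigenvalue has this modulus.
\item[(b)] Every route from $q_1$ to $q_l$ has the chain $q_1,\dots,q_l$, and its connections are tangent at their ends to the eigenlines of $e^{\pm N\lam(q_r)}$.
\item[(c)] These routes all leave $q_1$ along the same half line, and all reach $q_l$ along the same half line.
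\end{itemize}
Let $\tau$ be the largest weight of a chain and $\tau_*$ the largest weight of a nondegenerate chain.

\begin{thmA}
Assume the Aubry set is a finite union of periodic orbits. If one of them is not hyperbolic, some solution of \eqref{hj} does not converge exponentially to any periodic solution. If all are hyperbolic, then
\[\Bigl(\sum_i\frac{N_i}{\lam_i}\Bigr)^{-1}\le\frac1\tau\le\mu(L)\le\frac1{\tau_*}\le\min_i\lam_i.\]
Moreover, for each $\mu<1/\tau$ there is $K$, depending only on $L$ and $\mu$, such that every solution $v:M\times[s,\infty[\to\R$ satisfies
\begin{equation}\label{unif}
|v(x,t)-u(x,t)|\le Ke^{-\mu(t-s)},\qquad t\ge s+1,
\end{equation}
for some $N$-periodic solution $u$. One can take $\mu=1/\tau$ if $L$ is $C^3$ and, for all $p\in P$, the eigenvalues of $Df(\tp)$ of modulus $e^{N\lam(p)}$ are semisimple.
\end{thmA}

Thus $\mu(L)=1/\tau$ as soon as one chain of largest weight is nondegenerate, and in particular $\mu(L)=\lam_1$ for a single orbit of period one. The smallest Lyapunov exponent is not the answer in general: on every $M$, and for any prescribed $\lam_1,\dots,\lam_m>0$, there is a Lagrangian with all $N_i=1$ and $\mu(L)=(\sum1/\lam_i)^{-1}$ (Example \ref{sharp}). In dimension one we have a complete answer.

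\begin{thmB}
Let $M=\R/\Z$. Then $\mu(L)>0$ if and only if the Mather set is a finite union of hyperbolic periodic orbits $\Gamma_i$. In that case
\[\frac1{\mu(L)}=\begin{cases}
\tau_*&\text{if the Aubry and Mather sets coincide,}\\[1mm]
\displaystyle\sum_i\frac{N_i}{\lam_i}+\max_i\frac1{2\lam_i}&\text{otherwise.}
\end{cases}\]
\end{thmB}

\begin{corollary}
Let $M=\R/\Z$ and let the Mather set be one hyperbolic orbit, with period $N$, exponent $\lam$ and lift $\si:\R\to\R$. Let $\ell^\pm$ be the infimum of the actions of the curves $[0,nN]\to\R$, $n\ge 1$, from $\si(0)$ to $\si(nN)\pm1$. Then
\[\frac\lam{\mu(L)}=\Bigl\lceil N\,\frac{\max(\ell^+,\ell^-)}{\ell^++\ell^-}\Bigr\rceil\quad\text{if }\ell^+\ell^->0,\qquad
\frac\lam{\mu(L)}=N+\frac12\quad\text{otherwise.}\]
As $\kappa$ runs over $[-\ell^-,\ell^+]$, the Lagrangians $L-\kappa v$ have the same flow and the same Mather set, while $\lam/\mu(L-\kappa v)$ takes all the values $\lceil N/2\rceil,\dots,N-1,N,N+\frac12$.
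\end{corollary}

Exponential convergence was proved by Iturriaga and S\'anchez-Morgado \cite{IS} for autonomous Lagrangians whose Aubry set is a finite set of hyperbolic equilibria. In the time periodic theorem of \cite{SM} the exponent is not explicit, since it involves the H\"older exponent of a linearizing conjugacy, and the constant $K$ depends on the solution. Wang \cite{W} has a related result on closed manifolds, and Wang and Yan \cite{WY} treat modified Lax Oleinik operators for one hyperbolic orbit of period one. For hyperbolic periodic orbits of autonomous systems, which have a neutral direction, the optimal rate is $1/t$; see \cite{WY} and Chen and Zhu \cite{CZ}. Convergence on the circle, without a rate, is due to Bernard and Roquejoffre \cite{BR}.

We take from \cite{IS,SM} the reduction to period one, the bound on the time a minimizer spends away from the Aubry set, and the use of heteroclinic chains. The exponent comes from estimating to second order the cost of adding or removing one period near a periodic orbit. When $d\ge2$ and $\tau_*<\tau$ we do not determine $\mu(L)$ exactly. Examples \ref{slow} and \ref{fast} show that both implications in the first assertion of Theorem B fail in higher dimension.

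\section{Preliminaries on minimizers and weak KAM solutions}\label{sec:prel}

The letters $C,c$ denote positive constants that may change from line to line, and $[t]$ is the class of $t$ in $\mS^1=\R/\Z$. Let $A_L(\ga)$ be the action of a curve and $F_{s,t}(x,y)$ the least action of a curve $[s,t]\to M$ from $x$ to $y$. A curve is {\em closed} if its ends coincide and its duration is a positive integer. We use the following standard facts \cite{M,CIS,B1,B3}.

For $t-s\ge1$, minimizers are Euler Lagrange solutions with uniformly bounded velocity, and $F_{s,t}(x,y)$ is uniformly bounded, uniformly Lipschitz in all its variables, and uniformly semiconcave in $(x,y)$. If a minimizer has momenta $\zeta,\zeta'$ at its ends, then $(-\zeta,\zeta')$ is a superdifferential of $F_{s,t}$. The solutions of \eqref{hj} are given by
\begin{equation}\label{lo}
v(y,t)=\min_x\,\bigl(v(x,s)+F_{s,t}(x,y)\bigr).
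\end{equation}
In particular $(y,t)\mapsto F_{0,t}(x,y)$, $t\ge1$, is a solution for each $x$.

The {\em defect} of $\ga:[s,t]\to M$ for a function $u:M\times\mS^1\to\R$ is
\[A_L(\ga)-u(\ga(t),[t])+u(\ga(s),[s]).\]
The function is {\em dominated} if all defects are nonnegative, and a curve {\em calibrates} it if its defect vanishes on every interval. The Peierls barrier is $h(x,[s],y,[t])=\liminf_nF_{s,t+n}(x,y)$. It is Lipschitz and satisfies the triangle inequality, and we omit the time arguments when they are $[0]$. The functions $h(p,\cdot)$ and $-h(\cdot,p)$ on $M\times\mS^1$ are dominated. Every point is the end of a backward infinite curve calibrating the first, and the origin of a forward infinite curve calibrating the second.

Closed curves have nonnegative action. The projected Aubry set $\cA\subset M\times\mS^1$ is the set of points lying on closed curves of arbitrarily small action. The Aubry set is a compact invariant graph over $\cA$. It contains the Mather set, which is the closed union of the supports of the invariant probabilities with $\int L=0$. The projections of the orbits in the Aubry set will be called {\em Aubry curves}. They calibrate every dominated function.

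We shall often use the following form of Mather's corner cutting argument.

\begin{lemma}\label{corner}
There is $C$ such that, if a minimizer $\ga$ of duration at least $2$ has defect $\eta$ for a dominated function $u$, and $\ga(t)=\si(t)$ for an Aubry curve $\si$, then $|\dot\ga(t)-\dot\si(t)|^2\le C\eta$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $\ga$ is defined on $[t,t+1]$. The function
\begin{multline*}
g(x)=F_{t-1,t}(\si(t-1),x)+F_{t,t+1}(x,\ga(t+1))\\
+u(\si(t-1),[t])-u(\ga(t+1),[t])
\end{multline*}
is nonnegative and uniformly semiconcave, and $g(\ga(t))\le\eta$. The difference $\zeta$ of the momenta of $\si$ and $\ga$ at time $t$ is a bounded superdifferential of $g$ at $\ga(t)$. In a chart, $0\le g(\ga(t)-c\zeta)\le\eta-\frac c2|\zeta|^2$ for a uniform $c$.
\end{proof}

\section{Reduction to fixed points}\label{sec:red}

Replace $L$ by $NL(x,v/N,Nt)$. This rescales time and preserves actions, and it multiplies $\mu(L)$ and the Lyapunov exponents by $N$. Since a closed curve can be run $N$ times, the new Aubry set is the lift of the old one. So we can assume $N=1$.

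We write $F_n=F_{0,n}$ and regard $f$ as a $C^1$ symplectic map of $T^*M$. A {\em segment} of length $n$ is an orbit $z_0,\dots,z_n$ of $f$ that comes from a minimizer, and $x_k\in M$ denotes the projection of $z_k$.

Let $\si_p$ be a $1$-periodic Aubry curve with $\si_p(0)=p$. Near $p$ we use a chart centered at $p$. Since $F_1(p,p)=0$, the functions $F_n(p,\cdot)$ and $F_n(\cdot,p)$ decrease uniformly to $h(p,\cdot)$ and $h(\cdot,p)$. As $\si_p$ minimizes on all of $\R$, it has no conjugate points and is the only minimizer between any two of its points. Hence $z_k$ is close to $\tp$ whenever $x_k$ and $x_{k+1}$ are close to $p$. Also, each $F_j$ is $C^2$ near $(p,p)$ and, $\theta$ being the momentum of $\tp$,
\begin{equation}\label{taylor}
F_1(x,y)=\theta\cdot(y-x)+O(|x|^2+|y|^2).
\end{equation}

Suppose $\tp$ is hyperbolic, with $\lam=\lam(p)$. A nonzero stable or unstable Jacobi field along $\si_p$ never vanishes (compare \cite{CI}). Otherwise its decaying half, extended by zero, would be a null vector of the nonnegative second variation on $H^1(\R)$, and so a Jacobi field. Therefore the local stable and unstable manifolds are graphs of $C^1$ forms $\theta^s,\theta^u$, and $G=D(\theta^u-\theta^s)(p)$ is symmetric and invertible. Put $\ip ab=Ga\cdot b$, and for $z=(x,\zeta)$ take the coordinates
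\[a=G^{-1}(\theta^u(x)-\zeta),\qquad b=G^{-1}(\zeta-\theta^s(x)).\]
The sets $\{a=0\}$ and $\{b=0\}$ are locally invariant, so as $z\to\tp$
\begin{equation}\label{lin}
\begin{gathered}
a(fz)=Sa+o(|a|),\qquad b(f^{-1}z)=S^*b+o(|b|),\\ x=a+b+o(|a|+|b|).
\end{gathered}
\end{equation}
Here $S$ has spectral radius $e^{-\lam}$ and, because $f$ is symplectic, $S^*$ is its adjoint for $\ip\cdot\cdot$.

Fix a small $\ep>0$. Split $a=a'+a''$, where $a'$ is the component corresponding to the eigenvalues of $S$ of modulus $e^{-\lam}$. Choose a norm $|a|=\max(|a'|,|a''|)$ with
\[e^{-\lam-\ep/2}|a'|\le|Sa'|\le e^{-\lam+\ep/2}|a'|,\qquad|Sa''|\le e^{-\lam-2\ep}|a''|.\]
Do the same for $b$ and $S^*$, and put $|z|=\max(|a|,|b|)$. The sets $\{|a''|\le|a'|\}$ and $\{|b''|\le|b'|\}$ are the {\em leading cones}. Let $U_p$ be a small ball around $\tp$. By \eqref{lin}, orbits in its closure satisfy
\begin{equation}\label{contract}
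|a_{k+1}|\le e^{-(\lam-\ep)}|a_k|,\qquad|b_{k-1}|\le e^{-(\lam-\ep)}|b_k|.
\end{equation}
Moreover, if $a_k$ (respectively $b_k$) is in the leading cone, then so is $a_{k+1}$ (respectively $b_{k-1}$), and
\begin{equation}\label{cone}
|a_{k+1}|\ge e^{-(\lam+\ep)}|a_k|,\quad\text{respectively}\quad|b_{k-1}|\ge e^{-(\lam+\ep)}|b_k|.
\end{equation}
Under condition (a) the cones have two halves, and each half is preserved.

A {\em stay} of a segment at $p$ is a maximal interval of integers $[\af,\be]$ on which $z_k\in U_p$. Its {\em length} is $t=\be-\af$ and its {\em depth} is $\de=\min_{[\af,\be]}|z_k|$. We have
\begin{equation}\label{depth}
\de^2\le C|z_\af|\,|z_\be|\,e^{-(\lam-\ep)t}.
\end{equation}
Indeed, let $k\le\be$ be the last index with $\de\le|z_\af|e^{-(\lam-\ep)(k-\af)}$. If $k=\be$, multiply by $\de\le|z_\be|$. If not, \eqref{contract} gives $|a_{k+1}|<\de$, and we multiply by $\de\le|b_{k+1}|\le|z_\be|e^{-(\lam-\ep)(\be-k-1)}$.

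In the rest of this section the Aubry set is the union of the finitely many $1$-periodic orbits through the points of $P$. The first lemma does not need hyperbolicity.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] $h(p,x)+h(x,p)>0$ for $p\in P$ and $x\ne p$.
\item[(ii)] If $x_0$ and $x_n$ are close enough to $p\in P$, the whole segment lies in a prescribed neighborhood of $\tp$, whatever its length $n\ge1$.
\item[(iii)] The number of points of a segment outside a given neighborhood of $\{\tp:p\in P\}$ is bounded independently of the segment.
\end{itemize}
\end{lemma}
\begin{proof}
By the Lipschitz property of $F$, closed curves whose actions tend to zero approach $\cA$ uniformly. Being continuous, each of them then follows a single curve $\si_p$. This gives (i). For $0<k<n$,
\[h(p,x_k)+h(x_k,p)\le F_k(p,x_k)+F_{n-k}(x_k,p)\le C\bigl(d(x_0,p)+d(x_n,p)\bigr),\]
because $F_n(p,p)=0$. So (ii) follows from (i).

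Fix a Lipschitz dominated function. The defects of all segments are bounded by a constant. If $(x,x')$ is not of the form $(p,p)$ with $p\in P$, the closed curves that pass through $x,x'$ at consecutive integer times have action at least some $2\eta>0$. So $(x,x')$ has a neighborhood such that, between two visits of $(x_k,x_{k+1})$ to it at least two steps apart, the segment has defect at least $\eta$. The number of these visits is therefore bounded, and (iii) follows by compactness of $M\times M$.
\end{proof}

From now on the orbits are hyperbolic, and the $U_p$ are so small that $U_p\cup f(U_p)$ misses $U_q$ for $q\ne p$. If $(z_k)$ is a connection from $p$ to $q$, then $F_{k+j}(x_{-j},x_k)\to h(p,x_k)$ as $j\to\infty$, and similarly at the other end. Hence the connection calibrates $h(p,\cdot)$ and
\begin{equation}\label{conn}
h(p,x_k)+h(x_k,q)=h(p,q).
\end{equation}

\begin{proposition}\label{route}
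Every sequence of segments with lengths tending to infinity has a subsequence for which there are a route, with chain $q_1,\dots,q_l$, and successive stays $I_1,\dots,I_l$ at these points, such that:
\begin{itemize}
\item[(i)] the lengths $t_r$ of the stays tend to infinity, and $\sum t_r=n-O(1)$;
\item[(ii)] for $r<l$ the segments, with the end of $I_r$ as origin of time, converge to the $r$-th connection;
\item[(iii)] if $x_0\to p\in P$, then $q_1=p$ and $0\in I_1$; if $x_n\to p\in P$, then $q_l=p$ and $n\in I_l$.
\end{itemize}
In particular any two points of $P$ are joined by a route.
\end{proposition}
\begin{proof}
By Lemma \ref{basic}(iii) the number of stays is bounded. Along a subsequence their number and their points are constant, and each length is either bounded or tends to infinity. Let the $I_r$ be the stays of the second kind. Then (i) holds.

By \eqref{contract}, $z_{m_r}\to\tq_r$ at the midpoint $m_r$ of $I_r$. So Lemma \ref{basic}(ii) and the maximality of stays show that the $q_r$ are distinct. For $r<r'$ the action between $m_r$ and $m_{r'}$ tends to $h(q_r,q_{r'})$, so the $q_r$ form a chain. A limit as in (ii) is a minimizing orbit that lies in $\overline U_{q_r}$ in the past and eventually in $\overline U_{q_{r+1}}$, so it is a connection.

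If $x_0\to p$, the defect of the segment for $h(p,\cdot)$ tends to zero. Lemma \ref{corner}, applied to any limit of its first two steps, gives $z_0\to\tp$. This proves the first half of (iii). For the second half use $-h(\cdot,p)$.
\end{proof}

The next lemma compares a passage near $p$ in time $j$ with a passage in infinite time.

\begin{lemma}\label{inter}
Near $p\in P$ we have $dh(p,\cdot)=\theta^u$ and $dh(\cdot,p)=-\theta^s$, and $G$ is positive definite. For $j\ge1$,
\[F_j(x,y)-h(x,p)-h(p,y)=Q_j(x,y)+o(|x|^2+|y|^2),\]
where the quadratic form $Q_j$ is given, for $a_j=S^ja_0$ and $b_0=(S^*)^jb_j$, by
\begin{equation}\label{Q}
Q_j(a_0+b_0,a_j+b_j)=-\ip{a_0}{b_0}-\tfrac12\ip{b_0}{b_0}-\tfrac12\ip{a_j}{a_j}.
\end{equation}
\end{lemma}
\begin{proof}
The first assertion is known (see \cite{B2,SM}), and we recall the argument. By Lemma \ref{basic}(ii), long segments from $p$ to a nearby $y$ accumulate on a backward orbit in the local unstable manifold, and this orbit calibrates $h(p,\cdot)$. So $\theta^u(y)$ is a superdifferential of the Lipschitz function $h(p,\cdot)$ at each such $y$, whence $dh(p,\cdot)=\theta^u$. The case of $\theta^s$ is symmetric. The invertible matrix $G$ is then the Hessian of $h(p,\cdot)+h(\cdot,p)$ at a minimum, so it is positive definite.

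The left side of the expansion is $C^2$ and vanishes at $(p,p)$. Its partial derivatives are $-Gb(z_0)$ and $-Ga(z_j)$, where $z_0,\dots,z_j$ is the segment from $x$ to $y$. To first order this segment is the orbit of the linearized map with the same end positions. By Euler's identity, $2Q_j=-\ip{b_0}{a_0+b_0}-\ip{a_j}{a_j+b_j}$. Finally $\ip{a_j}{b_j}=\ip{a_0}{b_0}$.
\end{proof}

If $p$ satisfies (a), let $\ee,\ee^*$ be eigenvectors of $S,S^*$ for $e^{-\lam}$ with $\ip\ee{\ee^*}=1$. We are free to change both of their signs at once.

\begin{lemma}\label{gain}
Suppose $p$ satisfies {\rm(a)} and a route from $p$ to $q$ leaves $p$ in the direction $\ee^*$. There is $c>0$ such that
\[h(x,q)\le h(x,p)+h(p,q)-c|x|^2\]
whenever $x$ is close enough to $p$ and its direction is close enough to that of $\ee$.
\end{lemma}
\begin{proof}
We have $\|S^j\|=O(e^{-\lam j})$. So the linear orbit with end positions $\xi\ee$ and $\eta\ee^*$ has $a_0=\xi\ee+O(e^{-\lam j})$ and $b_j=\eta\ee^*+O(e^{-\lam j})$, and
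\[Q_j(\xi\ee,\eta\ee^*)=-\xi\eta e^{-\lam j}+O(e^{-2\lam j}).\]
For $\xi,\eta$ in a compact subset of $]0,\infty[$ and a fixed large $j$, this is at most a negative constant. Consecutive points of the first connection have comparable distances to $p$, so one of them, $y$, has $|y|$ comparable to $|x|$. By Lemma \ref{inter},
\[h(x,q)\le F_j(x,y)+h(y,q)\le h(x,p)+h(p,y)+h(y,q)-c|x|^2.\]
By \eqref{conn} and the definition of a chain, $h(p,y)+h(y,q)=h(p,q)$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

The two outer inequalities in the theorem are immediate from the definitions. Note that, when $F_n(x,\cdot)$ converges, a periodic limit of the solution $F_{0,t}(x,\cdot)$ must equal $h(x,\cdot)$ at integer times.

\subsection*{The convergence estimate}
Let $D_n$ be the maximum, over the segments of length $n$, of $\min_{k,p}d(z_k,\tp)$. If a segment passes within $\de$ of $\tp$, it has three consecutive positions within $C\de$ of $p$. By \eqref{taylor},
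\begin{equation}\label{surgery}
\parbox{.8\textwidth}{deleting the middle one, repeating it, or replacing it by $p$ changes $\sum_kF_1(x_k,x_{k+1})$ by $O(\de^2)$.}
\end{equation}
Hence $F_{n\pm1}\le F_n+CD_n^2$ when $D_n$ is small. Summing over $n$ we get, for $\mu>0$,
\begin{equation}\label{cauchy}
D_n^2=O(e^{-\mu n})\quad\Longrightarrow\quad\|F_n-h\|_\infty=O(e^{-\mu n}).
\end{equation}

Given $0<\mu<1/\tau$, choose $\ep$ so that $\mu\sum1/(\lam(q_r)-\ep)\le1$ for every chain. Suppose $D_n^2e^{\mu n}\to\infty$ along a subsequence, and apply Proposition \ref{route} to segments that realize $D_n$. Since $\sum t_r\ge n-C$, some $r$ has $(\lam(q_r)-\ep)t_r\ge\mu(n-C)$. Then \eqref{depth} gives $D_n^2\le Ce^{-\mu n}$, a contradiction. Thus $\|F_n-h\|_\infty\le Ce^{-\mu n}$.

If $L$ is $C^3$, then $f,\theta^s,\theta^u$ are $C^2$, and the first two errors in \eqref{lin} are $O(|z||a|)$ and $O(|z||b|)$. In the semisimple case there are norms with $\|S\|=\|S^*\|=e^{-\lam}$. By \eqref{contract}, $\sum|z_k|$ over a stay is bounded, and so is $\prod(1+C|z_k|)$. Hence $|a_k|\le Ce^{-\lam(k-\af)}$ and $|b_k|\le Ce^{-\lam(\be-k)}$. This gives $\de^2\le Ce^{-\lam t}$, and the preceding argument works with $\mu=1/\tau$.

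Now let $v$ be a solution, $k=\lceil s\rceil$ and $n=\lfloor t\rfloor-k-1$. If $n\ge1$, then for all integers $j\ge0$
\[v(y,t+j)=\min_{x,x'}\,\bigl(v(x,k)+F_{n+j}(x,x')+F_{k+n,t}(x',y)\bigr).\]
So $v(y,t+j)$ converges, as $j\to\infty$, to a $1$-periodic solution $u$, and $|v(y,t)-u(y,t)|\le\|F_n-h\|_\infty$. For $s+1\le t\le s+4$, both $v$ and $u$ are within a uniform constant of $\min v(\cdot,s)$, by \eqref{lo}. This proves \eqref{unif}.

\subsection*{Hyperbolicity is necessary}
Suppose $\tp$ is not hyperbolic and $F_n(p,\cdot)-h(p,\cdot)\le Ce^{-\mu n}$ with $\mu>0$. By Lemma \ref{corner}, a segment of length $n$ from $p$ to any $y$ satisfies
\begin{equation}\label{start}
d(z_0,\tp)\le Ce^{-\mu n/2}.
\end{equation}
The local strong unstable manifold $W$ of $\tp$ is $C^1$, and $\dim W<d$ because $Df(\tp)$ is symplectic. Take $C^1$ coordinates $(a,b)$ with $W=\{a=0\}$. As in \eqref{lin}, $a(fz)=Sa+o(|a|)$, where now $S$ has spectral radius $1$. In a suitable norm, $|a(fz)|\le e^{\mu/4}|a|$ near $\tp$.

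If $y$ is close to $p$, this applies along the whole segment by Lemma \ref{basic}(ii). So $|a_n|\le Ce^{-\mu n/4}$, and letting $n\to\infty$ we find a point of $W$ over $y$. Thus the projection of $W$ contains a neighborhood of $p$, which is impossible since $\dim W<d$.

\subsection*{Optimality: chains with one point}
We show that $\mu(L)\le\lam=\lam(p)$. Take a point $\tilde x$ close to $\tp$ with $b=0$ and $a=a'\ne0$, let $x$ be its projection, and let $B$ be a closed Euclidean ball of small radius $R$ around $p$. By Lemma \ref{basic}(ii), all segments from $x$ to points of $B$ lie in $U_p$. By \eqref{contract} their midpoints tend to $\tp$, so $h(x,y)=h(x,p)+h(p,y)$ on $B$. Also $b_0\to0$, that is $z_0\to\tilde x$, uniformly in $y$. By \eqref{cone}, $|a_n|\ge ce^{-(\lam+\ep)n}$ for large $n$.

Let $\eta>\sup_B|F_n(x,\cdot)-h(x,\cdot)|$. The function
\[y\mapsto F_n(x,y)-h(x,y)+2\eta|y|^2/R^2\]
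has a minimum in the interior of $B$. At that point the semiconcave function $F_n(x,\cdot)$ is differentiable, and its derivative, which is the final momentum of the segment, differs from $\theta^u(y)$ by at most $4\eta/R$. Hence $|a_n|\le C\eta$, and so $\|F_n(x,\cdot)-h(x,\cdot)\|_\infty\ge ce^{-(\lam+\ep)n}$. As $\ep$ is arbitrary, $\mu(L)\le\lam$.

\subsection*{Optimality: longer chains}
Let $q_1,\dots,q_l$ be nondegenerate with $l\ge2$, and let $0<\mu<\mu(L)$. Choose the signs of the eigenvectors so that the routes from $q_1$ to $q_l$ leave $q_1$ along $\ee^*$ and reach $q_l$ along the half line of $-\ee$. For small $\rho>0$ put
\[x=-\rho\ee\ \text{ near }q_1,\qquad y=\rho\ee^*\ \text{ near }q_l.\]
Since $\mu<\mu(L)$, there is $n=n(\rho)\ge1/\rho$ with
\begin{equation}\label{small}
F_n(x,y)-h(x,y)\le e^{-\mu n}.
\end{equation}
Let $\rho\to0$ along a sequence, and apply Proposition \ref{route} to segments of length $n$ from $x$ to $y$. We pass to further subsequences without mention. By (b), the chain we obtain is $q_1,\dots,q_l$.

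For $1<r<l$ choose the signs so that the limit route leaves $q_r$ along $\ee^*$. It then arrives along the half line of $-\ee$. Otherwise Lemma \ref{gain}, applied to a point $x'$ of the incoming connection, and \eqref{conn} would give
\[h(q_{r-1},q_{r+1})\le h(q_{r-1},x')+h(x',q_{r+1})<h(q_{r-1},q_r)+h(q_r,q_{r+1}),\]
which cannot happen in a chain.

Let $I_r=[\af_r,\be_r]$ have depth $\de_r$, attained at $k_r$. Then $0<\de_r\to0$. Convergence to the connections gives the following.
\begin{itemize}
\item If $r>1$, then $k_r-\af_r\to\infty$, and at an index $\af_r+O(1)$ the coordinate $a$ is in the half cone of $-\ee$, with $|a|\ge c$.
\item If $r<l$, then $\be_r-k_r\to\infty$, and at an index $\be_r-O(1)$ the coordinate $b$ is in the half cone of $\ee^*$, with $|b|\ge c$.
\end{itemize}
We have $\af_1=0$. If $k_1\to\infty$, then \eqref{contract} gives $b_0=o(\de_1)=o(|z_0|)$, so $a_0=-\rho(\ee+o(1))$ is in the half cone of $-\ee$. In the same way $b_n=\rho(\ee^*+o(1))$ if $n-k_l\to\infty$.

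We claim that for every $r$
\begin{equation}\label{repel}
F_n(x,y)-h(x,y)\ge c\,\de_r^2.
\end{equation}
The rescaled points $z_{k_r+k}/\de_r$ converge to an orbit $(\bar a_k,\bar b_k)$ of the linearized map, all of whose points have norm at least $1$. It is enough to find two points of this orbit, $j$ steps apart, at whose positions $Q_j$ is positive. Indeed, Lemma \ref{inter} and the triangle inequality then give $F_n(x,y)\ge h(x,q_r)+h(q_r,y)+c\de_r^2$.

Suppose first that $k_r-\af_r$ and $\be_r-k_r$ both tend to infinity. Then $\bar a_k$ and $\bar b_k$ are in the above half cones for all $k\in\Z$. This forces $\bar a''_k=\bar b''_k=0$, so
\[\bar a_k=-\xi e^{-\lam k}\ee,\qquad\bar b_k=\eta e^{\lam k}\ee^*,\qquad\lam=\lam(q_r).\]
Here $\xi,\eta>0$, because the norm is at least $1$ as $k\to\pm\infty$. By \eqref{Q}, the value of $Q_{2j}$ at the times $-j,j$ tends to $\xi\eta>0$ as $j\to\infty$.

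Suppose next that $r=1$ and $k_1$ is bounded, and index the limit orbit from the initial time. As before $\bar b_k=\eta e^{\lam k}\ee^*$ with $\eta>0$, while $\bar a_0+\bar b_0=-\xi\ee$ with $\xi=\lim\rho/\de_1\in[0,\infty[$. The value of $Q_j$ at the times $0,j$ is
\[\xi\eta+\tfrac12\ip{\bar b_0}{\bar b_0}-\tfrac12\ip{\bar a_j}{\bar a_j},\]
which is positive for large $j$. The case of $r=l$ with $n-k_l$ bounded is symmetric. This proves \eqref{repel}.

From \eqref{small} and \eqref{repel} we get $\de_r^2\le Ce^{-\mu n}$. Since $\rho\ge1/n$, it follows that $\rho/\de_r\to\infty$, so the last two cases do not in fact occur. We can therefore apply \eqref{cone} from both ends of each stay up to $k_r$:
\[Ce^{-\mu n}\ge\de_r^2\ge|a_{k_r}|\,|b_{k_r}|\ge cn^{-2}e^{-(\lam(q_r)+\ep)t_r}.\]
As $\sum t_r\le n$, this gives $\mu\sum1/(\lam(q_r)+\ep)\le1$. Letting $\ep\to0$ and $\mu\to\mu(L)$ we obtain $\mu(L)\le1/\tau_*$. \qed

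\section{Proof of Theorem B}\label{sec:B}

We lift curves to $\R$. Distinct Aubry curves do not meet, so their time one map extends to an increasing homeomorphism of the circle. Let $\om$ be the rotation number of its lift.

\subsection*{Necessity}
Let $0<\mu<\mu(L)$, and suppose that $\om$ is irrational. Fix an Aubry curve $\si$, and for $r=j\om+k$ with $j,k\in\Z$ put $\si^r(t)=\si(t+j)+k$. By Poincar\'e's theory these curves are ordered like the numbers $r$.

Let $x=\si(0)$ and let $N$ be a period of the limit of $F_{0,t}(x,\cdot)$. Along the multiples of $N$ we have $\liminf F_n(x,x)=0$, and hence $F_n(x,x)\le Ce^{-\mu n}$. Infinitely many of these $n$ satisfy $d(n\om,\Z)\ge1/4$. For such $n$, a minimizer $\ga$ for $F_n(x,x)$ starts on $\si^0$ and ends on some $\si^r$ with $r\in\Z-n\om$, so $|r|\ge1/4$. Assume that $r\ge1/4$ infinitely often, the other sign being similar.

Fix $J+1$ curves $\si^r$ with $0<r<1/4$. Then $\ga$ meets all of them, and by Lemma \ref{corner} the velocities at the meetings differ by at most $Ce^{-\mu n/2}$. Two meetings are at most $n/J$ apart in time. By Gronwall's inequality, the two corresponding Aubry orbits come within $Ce^{-\mu n/2+Cn/J}$ of each other in phase space, with $C$ independent of $J$. For large $J$ this tends to zero. Translating by integers and passing to the limit, we find an Aubry curve $\hat\si$ with $\hat\si(t+j)+k=\hat\si(t)$ for some $(j,k)\ne(0,0)$. Then $j\om+k=0$, a contradiction.

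So $\om$ is rational. After rescaling time and passing to the coordinate $x-\om t$, we can assume $\om=0$. The Mather set is then the union of the $1$-periodic Aubry orbits. If one of them, through $\tp$, is not hyperbolic, both eigenvalues of $Df(\tp)$ have modulus one. Near $\tp$, in a suitable norm, $f$ multiplies the distance to $\tp$ by at most $e^{\mu/4}$. By \eqref{start}, the segments from $p$ to a fixed $y\ne p$ satisfy $z_n\to\tp$, which is absurd. Thus these fixed points are hyperbolic, hence isolated, and by compactness there are finitely many.

\subsection*{The two cases}
From now on the Mather set consists of finitely many hyperbolic orbits, and $\om=0$ as above. Their lifts are $1$-periodic curves $\si_i<\si_{i+1}$, $i\in\Z$, with $\si_{i+m}=\si_i+1$. Put $p_i=\si_i(0)$ and $w_i=1/\lam(p_i)$.

\begin{lemma}\label{sort}
A closed curve in $\R$ whose action is small enough is uniformly close to one $\si_i$, whatever its duration.
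\end{lemma}
\begin{proof}
Let $\ga$ have duration $n$. For $t\in[0,1]$, arrange $\ga(t),\dots,\ga(t+n-1)$ in increasing order. This gives $n$ closed curves of duration one. Their actions are nonnegative and add up to $A_L(\ga)$, so all are small. By Tonelli's compactness theorem each is close to a closed curve of duration one and action zero, that is, to some $\si_i$. By continuity of $\ga$ the index $i$ is the same for all.
\end{proof}

Let $\ell_i^+$ be the infimum of the actions of the curves $[0,n]\to\R$, $n\ge1$, from $p_i$ to $p_{i+1}$, and let $\ell_i^-$ be the same from $p_{i+1}$ to $p_i$. By Lemma \ref{sort}, $\ell_i^++\ell_i^->0$. A curve that meets $\si_i$ can be made to pass through $p_i$ at an integer time, at no cost, by inserting one period of $\si_i$. So the least cost of one turn to the right or to the left is $\ell^\pm=\sum_{i=1}^m\ell_i^\pm\ge0$, and a closed curve on the circle with degree $\pm k$, $k\ge1$, has action at least $k\ell^\pm$.

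By Aubry-Mather theory \cite[\S5]{Ba}, between the neighboring periodic minimizers $\si_i$ and $\si_{i+1}$ there is a curve $\be_i$, minimizing among curves in $\R$, that is heteroclinic from $\si_i$ to $\si_{i+1}$. Its action is $\ell_i^+$. There is a similar curve in the opposite direction.

If $\ell^+,\ell^->0$, closed curves of small action have degree zero, and the Aubry and Mather sets coincide by Lemma \ref{sort}. If $\ell^+=0$, the $\be_i$ are Aubry curves and the two sets differ. The case $\ell^-=0$ is symmetric.

\subsection*{The case $\ell^+,\ell^->0$}
By Theorem A we only need $\mu(L)\ge1/\tau_*$. Condition (a) holds at each point, because a stable Jacobi field never vanishes, and the tangency in (b) is automatic. By Lemma \ref{corner} a connection meets no $\si_i$, so it crosses exactly one strip between consecutive curves. The points of a chain are distinct, so a route moves always to the right or always to the left. Hence the chain of a route is nondegenerate unless its ends are joined by routes in both directions.

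In that exceptional case, removing either end of the chain $q_1,\dots,q_l$ makes it nondegenerate. This is clear for $l=2$. For $l\ge3$, a route from $q_1$ to $q_{l-1}$ in the opposite direction would pass through $q_l$, so that $h(q_1,q_{l-1})=h(q_1,q_l)+h(q_l,q_{l-1})$. This gives $h(q_{l-1},q_l)+h(q_l,q_{l-1})=0$, against Lemma \ref{basic}(i). The other end is treated in the same way.

Let $\mu_1=\liminf(-\frac1n\log D_n^2)$, which is positive by Section \ref{sec:A}. By \eqref{cauchy}, $\mu_1\le\mu(L)<\infty$ and
\begin{equation}\label{mu1}
\|F_n-h\|_\infty\le e^{-\mu_1n+o(n)}.
\end{equation}
Apply Proposition \ref{route} to segments realizing $D_n$, along a sequence that realizes the lower limit. The depths satisfy $\de_r^2\ge e^{-\mu_1n-o(n)}$, so by \eqref{depth}
\begin{equation}\label{tr}
(\lam(q_r)-\ep)t_r\le\mu_1n+o(n).
\end{equation}
We shall show that in the exceptional case
\begin{equation}\label{ends}
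\bigl(\min(\lam(q_1),\lam(q_l))-\ep\bigr)(t_1+t_l)\le\mu_1n+o(n).
\end{equation}
Then in both cases $\sum t_r=n-O(1)$ gives $1\le\mu_1\sum1/(\lam(q)-\ep)$, with the sum taken over a nondegenerate chain. Letting $\ep\to0$ we get $\mu_1\ge1/\tau_*$, as required.

To prove \eqref{ends}, discard boundedly many points so that $0\in I_1$ and $n\in I_l$, and put
\[\Sigma=h(x_0,q_1)+h(q_1,q_l)+h(q_l,x_n),\qquad\de=\max(\de_1,\de_l).\]
By \eqref{surgery}, $F_n(x_0,x_n)\ge\Sigma-C\de^2$. On the other hand, routes leave $q_1$ on both sides and reach $q_l$ from both sides. If the $U_p$ were chosen small enough, Lemma \ref{gain} and its time reversal give
\[h(x_0,x_n)\le\Sigma-c\max(|x_0|,|x_n|)^2,\]
in the charts at $q_1$ and $q_l$. With \eqref{mu1} we obtain $|x_0|,|x_n|\le\de e^{o(n)}$. By \eqref{contract}, $|b_0|\le\de_1$ and $|a_n|\le\de_l$, so also $|z_0|,|z_n|\le\de e^{o(n)}$. Multiply the inequalities \eqref{depth} for $I_1$ and $I_l$, and divide by $\de^2$:
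\[\min(\de_1,\de_l)^2\le\exp\bigl(o(n)-(\lam(q_1)-\ep)t_1-(\lam(q_l)-\ep)t_l\bigr).\]
This implies \eqref{ends}.

\subsection*{The case $\ell^+=0$}
Put $T=\sum_{i=1}^mw_i+\frac12\max w_i$. We must show that $\mu(L)=1/T$. Here $h(p_i,p_j)+h(p_j,p_i)=0$ for all $i,j$. Long minimizers come arbitrarily close to the Mather set, since their empirical measures accumulate on minimizing measures. So the identity
\begin{equation}\label{split}
h(x,y)=h(x,p_i)+h(p_i,y)
\end{equation}
holds for some $i$, and therefore for every $i$.

Let $w_i'=1/(\lam(p_i)-\ep)$, and define $T'$ like $T$ using the $w'_i$. The Aubry curves $\be_i(\cdot+k)$, $k\in\Z$, increase with $k$ and cut the $i$-th strip into bands, and
\begin{equation}\label{beta}
\be_i(-k)-p_i\le Ce^{-k/w_i'},\qquad p_{i+1}-\be_i(k)\le Ce^{-k/w_{i+1}'}.
\end{equation}
By \eqref{taylor}, if $x$ and $x'$ are within $\de$ of the same $p_i$, then
\begin{equation}\label{round}
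F_1(x,x')+F_1(x',x)\le C\de^2.
\end{equation}

We first bound $F_n-h$ from below. If a minimizer for $F_n(x,y)$ meets $\cA$, we can insert long closed curves of arbitrarily small action, so $F_n(x,y)\ge h(x,y)$. If not, it remains in one band of some strip $i$. By \eqref{beta}, one of its ends is then within $\de=Ce^{-n/(w_i'+w_{i+1}')}$ of $p_i$ or $p_{i+1}$. Adding a round trip to that point, we get from \eqref{round}
\[h(x,y)\le F_n(x,y)+C\de^2\le F_n(x,y)+Ce^{-n/T'}.\]

Next we bound $F_n(x,\cdot)-h(x,\cdot)$ from above for a fixed $x$, which we may assume lies in $]p_0,p_1]$. Let $\de=e^{-\Lambda}$ be small. We claim that for $y\in[p_i,p_{i+1}]$
\begin{align}
F_k(p_i,y)&\le h(p_i,y)+C\de^2&&\text{if }k\ge(w_i'+w_{i+1}')\Lambda+C,\label{leg}\\
F_k(x,p_1)&\le h(x,p_1)+C\de^2&&\text{if }k\ge w_1'\Lambda+C_x.\label{first}
\end{align}
By Lemma \ref{corner}, a backward curve from $y$ that calibrates $h(p_i,\cdot)$ cannot cross an Aubry curve. If $y\le p_{i+1}-\de$, then by \eqref{beta} its position $y'$ at time $1-k$ is within $\de$ of $p_i$. Since $h(p_i,y')\ge-F_1(y',p_i)$, \eqref{round} gives
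\[F_k(p_i,y)\le F_1(p_i,y')+h(p_i,y)-h(p_i,y')\le h(p_i,y)+C\de^2.\]
If $y>y''=p_{i+1}-\de$, we add one step from $y''$ to $y$, and use $h(p_i,y'')\le h(p_i,y)+F_1(y,y'')$ and \eqref{round}. This proves \eqref{leg}. The proof of \eqref{first} is the same, with a forward curve from $x$ that calibrates $-h(\cdot,p_1)$.

Every point of the circle has a lift $y\in[p_j,p_{j+1}]$ with $1\le j\le m$. Go from $x$ to $y$ through $p_1,\dots,p_j$. By \eqref{split}, \eqref{leg} and \eqref{first}, $F_n(x,y)\le h(x,y)+C\de^2$ whenever
\[n\ge\bigl(2(w_1'+\dots+w_j')+w_{j+1}'\bigr)\Lambda+C_x,\]
and so whenever $n\ge2T'\Lambda+C_x$. Thus $F_n(x,\cdot)-h(x,\cdot)\le C_xe^{-n/T'}$.

Let $v$ be a solution, defined at time $0$ after an integer translation. By \eqref{split}, the minimum of $v(x,0)+h(x,y)$ is attained at a point $x$ that does not depend on $y$. The two bounds and \eqref{lo} show that $v$ converges with exponent $1/T'$. Hence $\mu(L)\ge1/T$.

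Finally, suppose that $1/T<\mu<\mu(L)$. Number the orbits so that $w_1=\max w_i$, and put
\[x=\be_0(0),\qquad y=\be_0(\lfloor nw_1/(2T)\rfloor),\qquad\text{so that}\quad p_1-y=e^{-n/(2T)+o(n)}.\]
Take the $U_p$ so small that their projections miss $x$. A minimizer $\ga$ for $F_n(x,y)$ has defect at most $Ce^{-\mu n}$ for $h(x,\cdot)$. By Lemma \ref{corner}, it is within $Ce^{-\mu n/2}$, in phase space, of each Aubry orbit at the moment it meets it. This applies in particular at the times $0$ and $n$. The lift of $\ga$ starting at $x$ ends at $y+k$ for some $k\in\Z$. We rule out each sign of $k$ for large $n$.

If $k<0$, we can return from $y+k$ to $x$ along the curves $\be_i$ with arbitrarily small defect. This gives a closed curve in $\R$ through $x$ with small action, against Lemma \ref{sort}.

If $k=0$, fix a large $j$. Both $\ga(j)$ and $\ga(n)$ are close to $p_1$, so $\ga|_{[j,n]}$ can be completed to a closed curve in $\R$ of small action. By Lemma \ref{sort} the segment is in $U_{p_1}$ from time $j$ on, so $|a_n|\le Ce^{-n/w_1'}$. Also $|b_n|\le Ce^{-\mu n/2}$, since $\be_0$ lies on the stable manifold. These two bounds contradict the value of $p_1-y$.

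If $k>0$, then $\ga$ meets $\si_1,\dots,\si_m$. For $d=1$, \eqref{lin} shows that in $U_p$ one step changes $|z|$ by a factor of at most $e^{\lam(p)+\ep}$. So the meeting with $\si_i$ lies in a stay of length at least $\mu n/(\lam(p_i)+\ep)-C$. The final stay, near $\si_{1+km}$, is different from these and has length at least $(n/(2T)-o(n))/(\lam(p_1)+\ep)$. For small $\ep$ the total length exceeds $n$, because $\mu\sum_{i=1}^mw_i+w_1/(2T)>1$. This contradiction completes the proof. \qed

\begin{proof}[Proof of the Corollary]
After the reduction $m=N$, and the case $\ell^+\ell^-=0$ is contained in Theorem B. Let $\ell^+\ell^->0$ and $0<j<N$. A route from $p_i$ to $p_{i+j}$ has action
\[R^+=\sum_{k=i}^{i+j-1}\ell_k^+\qquad\text{or}\qquad R^-=\sum_{k=i+j}^{i+N-1}\ell_k^-,\]
according to its direction. Since some route exists, $h(p_i,p_{i+j})=\min R^\pm$. Conversely, if $R^+$ equals this minimum, then $\ell^+_k=h(p_k,p_{k+1})$ for $i\le k<i+j$. So these $\be_k$ minimize on the circle and form a route. The same holds for $R^-$.

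The integer time translations of the original Lagrangian permute the strips transitively and preserve the cost $\ell_k^++\ell_k^-$ of a round trip. Hence
\[R^+-R^-=\frac jN(\ell^++\ell^-)-\ell^-.\]
All the routes from $p_i$ to $p_{i+j}$ therefore go to the right exactly when $j<N\ell^-/(\ell^++\ell^-)$, and their chain then has $j+1$ points. Together with the symmetric statement, this gives $\lam\tau_*=\lceil N\max(\ell^+,\ell^-)/(\ell^++\ell^-)\rceil$.

In the coordinate $x-\om t$, subtracting $\kappa v$ lowers the action of a closed curve of degree $k$ by $\kappa k$. For $-\ell^-\le\kappa\le\ell^+$, closed curves still have nonnegative action, and those of degree zero keep their action. So the Mather set is unchanged, while $\ell^\pm$ becomes $\ell^\pm\mp\kappa$. The last assertion follows.
\end{proof}

\section{Examples}

\begin{example}\label{sharp}
Let $M$ and $\lam_1,\dots,\lam_m>0$ be given. Choose a metric that is Euclidean on a coordinate cube $[-3,3]^d$, with coordinates $(x_1,x')$. Take a smooth $V_1\ge0$ on $\R$ that vanishes exactly at $m$ points $p_1<\dots<p_m$ of $[-1,1]$, with
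\[V_1''(p_i)=\lam_i^2,\qquad\int_{-1}^1\sqrt{2V_1}<1,\qquad V_1\ge1\text{ outside }[-2,2].\]
Let $V$ be smooth, positive outside the cube, and equal to $V_1(x_1)+\frac12\Lambda^2|x'|^2$ on it, where $\Lambda>\max(1,\lam_1,\dots,\lam_m)$. The Aubry set of $L=\frac12|v|^2+V$ consists of the equilibria $(p_i,0)$. Their smallest positive exponent is $\lam_i$; it is simple and corresponds to the $x_1$ axis.

A curve that starts at one of these points and leaves the cube has action at least $\sqrt2$. In the cube $L\ge\sqrt{2V_1}\,v_1$, with equality only if $x'=v'=0$ and $v_1=\sqrt{2V_1}$. So every route from the first equilibrium to the last runs along the axis through all the others. This chain is nondegenerate, and Theorem A gives $\mu(L)=(\sum1/\lam_i)^{-1}$. As $L$ is autonomous, the bound is also optimal in the setting of \cite{IS}.
\end{example}

The next two examples use Ma\~n\'e's Lagrangian $\frac12|v-X|^2$ of a vector field $X$.

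\begin{example}\label{slow}
On any closed surface the Mather set can be one hyperbolic equilibrium while $\mu(L)=0$. Let $E$ be a smooth function that equals $\frac12x_2^2-\frac12x_1^2+\frac14x_1^4$ in a large Euclidean coordinate disc and exceeds $1/8$ outside it, and let $Z=\{|E|\le1/8\}$. Let $X$ be a smooth vector field equal to $\nabla^\perp E-E^3\nabla E$ on $Z$. Let $V\ge0$ be smooth and vanish exactly on $Z$, and put $L=\frac12|v-X|^2+V$.

Along $X$, the function $E^2$ decreases strictly in $Z\setminus\{E=0\}$, and $\{E=0\}$ consists of the saddle $o$ and two homoclinic loops. So the Mather set is the equilibrium over $o$, which is hyperbolic. If $x\in Z$ has $E(x)>0$, its forward orbit has zero action and accumulates on $o$, so $F_n(x,o)\to0$. For small $\rho$, a curve $\ga:[0,n]\to M$ from $x$ to $o$ contains an arc that crosses $\{0\le E\le\rho\}$. Integrating $dE$ along this arc gives
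\[\rho\le C\rho^3n+C\sqrt{nA_L(\ga)}.\]
Taking $\rho=(2Cn)^{-1/2}$ we get $F_n(x,o)\ge cn^{-2}$.
\end{example}

\begin{example}\label{fast}
In dimension three one can have $\mu(L)>0$ with no hyperbolic orbit in the Aubry set. Let $X$ generate the geodesic flow $g_t$ on the unit tangent bundle $M$ of a closed hyperbolic surface, and let $L=\frac12|v-X|^2$. The Mather and Aubry sets are the graph of $X$, and $X$ is a neutral direction for the time one map at every point.

The correlations of $g_t$ decay exponentially, with constants controlled by $C^k$ norms for a fixed $k$ \cite{R}. Applied to bump functions, this gives $c>0$ such that, for large $t$, the image under $g_{t-2}$ of any ball of radius $e^{-ct}$ meets any other such ball. Use the balls centered at $g_1x$ and $g_{-1}y$, and correct the orbit during the first and last units of time. This gives $0\le F_{0,t}(x,y)\le Ce^{-2ct}$, so every solution converges exponentially to a constant.
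\end{example}

\begin{thebibliography}{CIS}

\bibitem[Ba]{Ba} V. Bangert, Mather sets for twist maps and geodesics on tori, {\em Dynamics Reported} 1 (1988), 1--56.

\bibitem[B1]{B1} P. Bernard, Connecting orbits of time dependent Lagrangian systems, {\em Ann. Inst. Fourier} 52 (2002), 1533--1568.

\bibitem[B2]{B2} P. Bernard, Smooth critical sub-solutions of the Hamilton-Jacobi equation, {\em Math. Res. Lett.} 14 (2007), 503--511.

\bibitem[B3]{B3} P. Bernard, The dynamics of pseudographs in convex Hamiltonian systems, {\em J. Amer. Math. Soc.} 21 (2008), 615--669.

\bibitem[BR]{BR} P. Bernard, J.-M. Roquejoffre, Convergence to time-periodic solutions in time-periodic Hamilton-Jacobi equations on the circle, {\em Comm. Partial Differential Equations} 29 (2004), 457--469.

\bibitem[CZ]{CZ} Q. Chen, Z.-X. Zhu, Hyperbolic periodic orbits and optimal $1/t$ convergence of the Lax-Oleinik semigroup, arXiv:2611.03505.

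\bibitem[CI]{CI} G. Contreras, R. Iturriaga, Convex Hamiltonians without conjugate points, {\em Ergodic Theory Dynam. Systems} 19 (1999), 901--952.

\bibitem[CIS]{CIS} G. Contreras, R. Iturriaga, H. S\'anchez-Morgado, Weak solutions of the Hamilton-Jacobi equation for time periodic Lagrangians, preprint.

\bibitem[IS]{IS} R. Iturriaga, H. S\'anchez-Morgado, Hyperbolicity and exponential convergence of the Lax-Oleinik semigroup, {\em J. Differential Equations} 246 (2009), 1744--1753.

\bibitem[M]{M} J. Mather, Action minimizing invariant measures for positive definite Lagrangian systems, {\em Math. Z.} 207 (1991), 169--207.

\bibitem[R]{R} M. Ratner, The rate of mixing for geodesic and horocycle flows, {\em Ergodic Theory Dynam. Systems} 7 (1987), 267--288.

\bibitem[SM]{SM} H. S\'anchez-Morgado, Hyperbolicity and exponential long-time convergence for space-time periodic Hamilton-Jacobi equations, {\em Proc. Amer. Math. Soc.} 143 (2015), 731--740; arXiv:1205.2039.

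\bibitem[W]{W} K. Wang, Exponential convergence to time-periodic viscosity solutions in time-periodic Hamilton-Jacobi equations, {\em Chinese Ann. Math. Ser. B} 39 (2018), 69--82.

\bibitem[WY]{WY} K. Wang, J. Yan, The rate of convergence of new Lax-Oleinik type operators for time-periodic positive definite Lagrangian systems, {\em Nonlinearity} 25 (2012), 2039--2057.

\end{thebibliography}
\end{document}
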